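\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\f{\mathfrak{f}}
\newcommand\z{\mathfrak z}
\renewcommand\t{\mathfrak{t}}
\renewcommand\u{\mathfrak{u}}
\newcommand\gl{\mathfrak{gl}}
\renewcommand\sl{\mathfrak{sl}}
\newcommand\so{\mathfrak{so}}
\renewcommand\sp{\mathfrak{sp}}
\newcommand\C{\mathbb C}
\newcommand\Gtwo{\mathsf G_2}
\newcommand\Ffour{\mathsf F_4}
\newcommand\EE{\mathsf E}
\newcommand\LL{\mathcal L}
\newcommand\TT{\mathcal T}
\newcommand\HH{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Spec}{Spec}
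\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\newcommand\quo{/\!/}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\title[Extension of invariants of a set of elements]
{On extension of invariants of a set of elements of a reductive Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words and phrases.} Reductive Lie algebras, invariants of
tuples, traces, polarizations, reflection groups}
\begin{document}
\begin{abstract}
Let $\h$ be a reductive subalgebra in the Lie algebra $\g$ of a complex
reductive group $G$. We ask when every $N_G(\h)$-invariant polynomial on
$\h^n$ extends to a $G$-invariant polynomial on $\g^n$. We give a necessary
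and sufficient condition for $G=\GL_m$, any $\h$ and $n\geqslant2$, and for
any connected $G$, semisimple $\h$ and $n\geqslant3$. It consists of the
case $n=1$ and an explicit condition on Weyl groups. We also show that traces
generate the invariants of several elements of a simple Lie algebra exactly
in types $A,B,C,G_2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $G$ is a complex reductive group, possibly disconnected, and $\h$
is a reductive algebraic subalgebra of its Lie algebra $\g$. We regard
$H=N_G(\h)/Z_G(\h)$ as a subgroup of $\Aut(\h)$. The restrictions to $\h^n$
of the $G$-invariant polynomials on $\g^n$ form a subalgebra
$\C[\h^n]^G\subset\C[\h^n]^H$. This inclusion defines a morphism
$$\psi_n:\h^n\quo H\rightarrow\h^n\quo G:=\Spec\C[\h^n]^G.$$

Following Vinberg's work \cite{Vinberg} on tuples of group elements, Losev
\cite{Losev} asked when $\psi_n$ is finite, birational, bijective, or an
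isomorphism. He proved that it is the normalization for $n\geqslant2$. His
Theorem 1.3 states that bijectivity passes from $\psi_1$ to $\psi_n$ if $H$
is of type I, which means that $\h$ has no ideals of type $E$ and that $H$
contains suitable outer automorphisms of the ideals of type $D$. He showed
that being an isomorphism passes from $\psi_1$ to $\psi_n$ when $G=\GL_m$ and
$(\h,H)$ belongs to one of three classical series
\cite[Corollary 11.1]{Losev}. In this paper we look for all pairs $(G,\h)$
such that $\psi_n$ is an isomorphism. For $n\geqslant2$ this is the same as
normality of $\h^n\quo G$.

Choose a Cartan subalgebra $\t\subset\h$ and put $W_H=N_H(\t)/Z_H(\t)$. This
finite group preserves a lattice in $\t$, and $\C[\h]^H\cong\C[\t]^{W_H}$.
Taking $\h=\g$ we get the group $W_G$. If $W_H$ is generated by reflections,
it is a product of irreducible Weyl groups $W_j$, and accordingly
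$$\h=\h_0\oplus\h_1\oplus\ldots\oplus\h_s,\qquad H=H_1\times\ldots\times H_s,$$
where $\h_0$ is the fixed part of the center (Lemma~\ref{Lem:comp}).

\begin{Definition}
The ideals $\h_j$, $j>0$, are the {\it components} of $\h$. The {\it type} of
$\h_j$ is the type of $W_j$. A component is {\it tame} if its type is
$A_k$, $B_k=C_k$ or $G_2$, and {\it wild} if its type is $D_k$
($k\geqslant4$), $E_k$ or $F_4$. The group $H$ is {\it tame} if $W_H$ is
generated by reflections and all components are tame.
\end{Definition}

The type depends on $H$. For example, $\so_8$ has type $D_4$, $B_4$ or $F_4$
if $H$ is $\Int(\so_8)$, $\Ad\Ort_8$ or $\Aut(\so_8)$, respectively. We write
$\Gtwo,\Ffour,\EE_k$ for the exceptional Lie algebras, to distinguish them
from types. Our first result holds for every $G$.

\begin{Theorem}\label{Thm:tame}
If $H$ is tame and $\psi_1$ is an isomorphism, then $\psi_n$ is an
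isomorphism for all $n$.
\end{Theorem}

The main theorem gives the converse and describes the wild cases.

\begin{Theorem}\label{Thm:main}
Let $W_G$ be generated by reflections; for instance, let $G$ be connected.
Consider the following conditions.
\begin{itemize}
\item[(a)] $\psi_1$ is an isomorphism.
\item[(b)] $W_H$ is generated by reflections.
\item[(c)] Every wild component $\h_j$ has a nonzero projection to a
component of $\g$ of the same type, or else $\h_j$ has type $F_4$,
$\h_j\not\cong\Ffour$, and $\h_j$ has a nonzero projection to a component of
type $E_6$.
\end{itemize}
\begin{enumerate}
\item If $\psi_n$ is an isomorphism for some $n\geqslant3$, then
{\rm(a)--(c)} hold. The same is true for $n=2$, provided no ideal $\Ffour$ of
$\h$ has a nonzero projection to an ideal $\EE_6$ of $\g$.
\item If {\rm(a)--(c)} hold, then $\psi_2$ is an isomorphism. If, moreover,
$\h$ has no commutative component of type $E_k$, then $\psi_n$ is an
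isomorphism for all $n$.
\end{enumerate}
\end{Theorem}

So for $n\geqslant3$ conditions (a)--(c) are necessary and sufficient
whenever the center of $\h$ has dimension at most $5$, in particular for
semisimple $\h$. Here are two special cases.

\begin{Corollary}\label{Cor:simple}
Let $G$ be connected, $\h$ simple and $n\geqslant3$. Then $\psi_n$ is an
isomorphism iff $\psi_1$ is an isomorphism and one of the following holds:
\begin{enumerate}
\item $(\h,H)$ is $(\sl_k,\Int)$, $(\so_k,\Ad\Ort_k)$, $(\sp_{2k},\Int)$,
$(\Gtwo,\Int)$ or $(\sl_3,\Aut)$;
\item $\h$ projects isomorphically onto an ideal of $\g$;
\item $(\h,H)=(\so_8,\Aut)$, and $\h$ has a nonzero projection to an ideal
$\Ffour$ or $\EE_6$ of $\g$.
\end{enumerate}
\end{Corollary}

\begin{Corollary}\label{Cor:GL}
Let $G=\GL_m$, let $\h$ be arbitrary, and let $n\geqslant2$. Then $\psi_n$ is
an isomorphism iff $H$ is tame and $\tr X^{d_1},\ldots,\tr X^{d_r}$ are
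algebraically independent on $\h$, where $d_1,\ldots,d_r$ are the degrees of
$W_H$.
\end{Corollary}

For $\so_8\subset\Ffour$ and $\so_8\subset\EE_6$ all $\psi_n$ are
isomorphisms. For $\Ffour\subset\EE_6$ the morphism $\psi_1$ is an
isomorphism, so all $\psi_n$ are bijective by Losev's theorem, but $\psi_3$
is not an isomorphism.

Two ingredients of the proof are of independent interest.

\begin{Proposition}\label{Prop:traces}
The algebra $\C[\Gtwo^n]^{\Int(\Gtwo)}$ is generated by the traces
$\tr(X_{i_1}\ldots X_{i_k})$ in the $7$-dimensional representation. If $\h$
is simple of type $D_k$ $(k\geqslant4)$, $E_k$ or $F_4$ and $n\geqslant2$,
then such traces, taken in all representations, do not generate
$\C[\h^n]^{\Int(\h)}$.
\end{Proposition}

Tai \cite[Conjecture 1]{Tai} conjectured that traces in the smallest
representation generate for all five exceptional algebras. Thus this is true
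for $\Gtwo$ only. The new point is the first assertion. The second can also
be deduced from \cite[Theorem 6.1]{Losev} in types $D$ and $E$, and from
\cite{Hunziker,Joseph} in type $F_4$.

\begin{Proposition}\label{Prop:refl}
Let $\Gamma$ be a finite group of orthogonal transformations of a Euclidean
space $E$. If the $\C[E]^\Gamma$-module of invariant polynomial $1$-forms is
generated by the forms $df$, $f\in\C[E]^\Gamma$, then $\Gamma$ is generated
by reflections.
\end{Proposition}

The hypothesis holds if polarizations generate $\C[E^2]^\Gamma$. So this
proves, for real groups, Schwarz's conjecture \cite{Schwarz} that a finite
group with the $2$-polarization property is a reflection group. In both
propositions we recognize invariants by stability under the Laplace operator.
This idea is due to Iltyakov \cite{Iltyakov}, Schrijver \cite{Schrijver}, and
Mendes and Radeschi \cite{MR}.

Besides disconnected groups $G$ with $W_G$ not a reflection group,
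Theorem~\ref{Thm:main} leaves two cases undecided. The first is $\psi_2$ for
$\Ffour\subset\EE_6$. The second is $\psi_n$, $n\geqslant3$, for a Cartan
subalgebra of $\EE_k$. Tevelev \cite{Tevelev} states, without details, that
Joseph's theorem (see Section~\ref{Sec:comp}) holds for any number of
summands, and the preprint \cite{Katz} makes the same claim. This would remove
the extra hypothesis in part (2), with no other change in the proof. We were
unable to verify it and do not use it.

\section{The Laplace operator}
Let $E$ be a Euclidean space, $\C[E]$ the algebra of complex polynomials on
$E$, and $\Delta$ the Laplace operator. The following lemma is a version for
modules of an argument from \cite{MR}.

\begin{Lemma}\label{Lem:Laplace}
Let $A\subset\C[E]$ be a graded subalgebra stable under complex conjugation,
$U$ a finite-dimensional vector space, and $M\subset\C[E]\otimes U$ a graded
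$A$-submodule with $\Delta M\subset M$. If $m\in\C[E]\otimes U$ and
$am\in M$ for some nonzero $a\in A$, then $m\in M$.
\end{Lemma}
\begin{proof}
Give $\C[E]\otimes U$ a Hermitian product for which multiplication by a
polynomial $b$ is adjoint to $\bar b(\partial)$. If $b$ is homogeneous of
degree $k$, then $(\ad\Delta)^kb=2^kk!\,b(\partial)$. Hence $M$ is stable
under $\bar b(\partial)$ for all $b\in A$, and $M^\perp$ is an $A$-module.
Write $m=m'+m''$ with $m'\in M$, $m''\in M^\perp$. Then
$am''\in M\cap M^\perp=0$, so $m''=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:refl}]
Put $R=\C[E]^\Gamma$. Let $M$ be the span of all forms
$f_0\,df_1\wedge\ldots\wedge df_p$ with $f_i\in R$, $p\geqslant0$. It is
stable under $d$. Identify forms with polyvector fields. By hypothesis, the
part of $M$ of degree $p>0$ is spanned by the products
$\xi_1\wedge\ldots\wedge\xi_p$ of invariant vector fields. The divergence of
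such a product is a signed sum of terms
$$(\dv\xi_i)\bigwedge_{l\neq i}\xi_l,\qquad
[\xi_i,\xi_j]\wedge\bigwedge_{l\neq i,j}\xi_l,$$
which lie in $M$. So $M$ is stable under $\Delta=d\dv+\dv d$. The
differentials of a transcendence basis of $R$ are a basis of the rational
$1$-forms. Hence every invariant form has a nonzero $R$-multiple in $M$. By
Lemma~\ref{Lem:Laplace}, $M$ consists of all invariant forms.

Let $v\in E$, and let $N_v$ be the orthogonal complement to $E^{\Gamma_v}$.
Every $\Gamma_v$-invariant element of $\Lambda E^*$ is the value at $v$ of an
invariant form, while $df(v)$ vanishes on $N_v$ for $f\in R$. Therefore
\begin{equation}\label{eq:normal}
(\Lambda^pN_v)^{\Gamma_v}=0\quad\text{for all }p>0.
\end{equation}

Suppose that the subgroup generated by the reflections of $\Gamma$ is proper,
and let $C$ be an open chamber of this subgroup. The stabilizer of $C$ in
$\Gamma$ is nontrivial, contains no reflections, and fixes a point of $C$.
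Choose $v\in C$ such that $\Gamma_v$ is nontrivial and minimal. Then
$\dim N_v\geqslant2$. Looking at the points $v+\varepsilon u$, $u\in N_v$, we
see that $\Gamma_v$ acts freely on $N_v\setminus\{0\}$. By (\ref{eq:normal}),
$\Gamma_v\not\subset\SO(N_v)$. Any $\gamma\in\Gamma_v$ of determinant $-1$
has eigenvalue $-1$. So $\gamma^2=1$ by freeness, and then $\gamma=-1$ on
$N_v$. Thus $\Gamma_v=\{\pm1\}$, which contradicts (\ref{eq:normal}) for
$p=2$.
\end{proof}

\section{Components}\label{Sec:comp}
We shall use the following known results.
\begin{itemize}
\item[(W)] For a Weyl group $W$ of type $A_k$, $B_k$ or $G_2$, the algebra
$\C[\t^n]^W$ is generated by polarizations of elements of $\C[\t]^W$
(Weyl \cite{Weyl}, Hunziker \cite{Hunziker}).
\item[(P)] The invariants of $\SL_k$, $\Ort_k$, $\operatorname{Sp}_{2k}$ on
several copies of the Lie algebra are generated by traces of words in the
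tautological representation (Procesi \cite{Procesi}).
\item[(J)] The restriction $\C[\h^2]^H\rightarrow\C[\t^2]^{W_H}$ is
surjective. For connected $H$ this is Joseph's theorem \cite{Joseph}; the
general case follows by averaging.
\item[(D)] The algebra $\EE_6$ has a single conjugacy class of subalgebras
$\so_8$. Each $\EE_k$ has a single class of subalgebras $\Ffour$, so they lie
in subalgebras $\EE_6$ (Dynkin \cite{Dynkin}).
\end{itemize}

\begin{Lemma}\label{Lem:comp}
Let $W_H=\prod W_j$ be a reflection group with irreducible factors $W_j$, and
let $\t=\h_0\oplus\bigoplus\t_j$ be the corresponding decomposition. Then
$\h=\h_0\oplus\bigoplus\h_j$ and $H=\prod H_j$, where $\t_j$ is a Cartan
subalgebra of the ideal $\h_j$ and $W_{H_j}=W_j$. Each pair $(\h_j,H_j)$ is
one of the following:
\begin{enumerate}
\item $\h_j=\t_j$ and $H_j=W_j$;
\item $\h_j$ is simple and $H_j=\Int(\h_j)$;
\item $(\so_{2k},\Ad\Ort_{2k})$ or $(\sl_2^{\oplus k},\Aut)$, of type $B_k$;
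\item $(\sl_3,\Aut)$, of type $G_2$, or $(\so_8,\Aut)$, of type $F_4$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The reflection in a root of $\h$ belongs to one of the groups $W_j$. This
splits the root system, and hence $\h$, into $H$-stable parts. An
automorphism of $\h$ that is trivial on $\t$ is inner, so $H$ splits too. The
reflections in the roots of $\h_j$ form a union of conjugacy classes of
$W_j$. If this union is empty or contains all reflections, we get (1) or (2).
Otherwise it is one of the two classes in type $B_k$, $G_2$ or $F_4$, which
gives (3) and (4).
\end{proof}

When $W_G$ is a reflection group, we denote the components of $\g$ by
$(\g_i,G_i)$. We fix a Cartan subalgebra $\t_G\supset\t$ of $\g$. Cartan
subalgebras of $\z_\g(\t)$ are conjugate, so each element of $W_H$ is induced
by an element of $W_G$.

\begin{Lemma}\label{Lem:proj}
Let $W_G$ and $W_H$ be reflection groups, and let the projection
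$p:\h\rightarrow\g_i$ be nonzero on a component $\h_j$. Then $p$ is injective
on $\h_j$, and each element of $W_j$ is induced on $p(\t_j)$ by an element of
$W_{G_i}$. If $\h_j$ and $\g_i$ have the same type, or have types $F_4$ and
$E_6$, then $p$ vanishes on $\h_0$ and on all other components.
\end{Lemma}
\begin{proof}
The kernel of $p|_{\h_j}$ is a proper $H_j$-stable ideal. It meets the
irreducible $W_j$-module $\t_j$ trivially, so it is zero. Let $\t'$ be the
sum of $\h_0$ and the remaining $\t_l$. Each element of $W_j$ is induced by
an element of $W_{G_i}$ fixing $p(\t')$ pointwise. If $p(\t')\neq0$, then
$|W_j|$ divides the order of a proper parabolic subgroup of $W_{G_i}$. This
is impossible for equal types. It is also impossible for $F_4$ and $E_6$,
since $1152$ divides none of $1920,720,240,72$. So $p(\t')=0$, and $p$
vanishes on the ideal generated by $\t'$.
\end{proof}

\section{The morphism $\psi_n$ for a tame group $H$}
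Let $\LL_n(H)\subset\C[\h^n]^H$ be the subalgebra generated by the functions
$f(Y)$, where $f\in\C[\h]^H$ and $Y$ is a Lie polynomial in $X_1,\ldots,X_n$.
If $\psi_1$ is an isomorphism, then each such $f$ extends to an invariant on
$\g$, so
\begin{equation}\label{eq:Lie}
\LL_n(H)\subset\C[\h^n]^G.
\end{equation}
Therefore Theorem~\ref{Thm:tame} follows from the next statement.

\begin{Proposition}\label{Prop:tame}
If $H$ is tame, then $\LL_n(H)=\C[\h^n]^H$.
\end{Proposition}

By the Poincar\'e--Birkhoff--Witt theorem, every word $w$ in
$X_1,\ldots,X_n$ is a linear combination of powers $Y^d$ of Lie polynomials.
So $\tr_V(w)\in\LL_n(H)$ for every $\h$-module $V$ whose class is fixed by
$H$; this is the content of \cite[Proposition 1.5]{Losev}. Given $V$, let $A$
be the algebra generated by the functions $\tr_V(w)$. Let $\TT$ be the
algebra of maps $\h^n\rightarrow\End V$ generated by $A$ and
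$X_1,\ldots,X_n$. Note that $\tr_V\TT\subset A$.

\begin{proof}[Proof of Proposition~\ref{Prop:tame}]
Since $\C[\h^n]^H=\C[\h_0^n]\otimes\bigotimes\C[\h_j^n]^{H_j}$, we may assume
that $\h$ is a single component. The commutative case is (W), and the three
classical series are covered by (P). The algebra $\Gtwo$ is treated in the
next section. By Lemma~\ref{Lem:comp}, it remains to consider
$\h=\sl_2^{\oplus k}$ and $\h=\sl_3$, with $H=\Aut(\h)$.

Let $V=\bigoplus V_i$ be the sum of the $k$ tautological modules in the first
case, and $V=V_1\oplus V_2=\C^3\oplus\C^{3*}$ in the second. Put
$t_i(w)=\tr_{V_i}(w)$. By (P), the algebra $\C[\h^n]^H$ is generated by the
sums $\sum_it_i(w_1)\ldots t_i(w_s)$. (In the first case we use that
multisymmetric functions are generated by power sums.) Let $D(w)$ act on
$V_i$ as the scalar $t_i(w)$. The sums above are proportional to
$\tr_V(D(w_1)\ldots D(w_s))$, so it suffices to check that $D(Y^d)\in\TT$.

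For $\sl_2^{\oplus k}$ we have $D(Y^d)=2Y^d$ if $d$ is even and $D(Y^d)=0$ if
$d$ is odd. For $\sl_3$ the operator $D(Y^d)$ is a polynomial in $D(Y^2)$ and
$D(Y^3)$. Here $D(Y^2)=\frac12\tr_V(Y^2)$, and
$D(Y^3)=3Y^3-\frac32D(Y^2)Y$ by the Cayley--Hamilton theorem.
\end{proof}

\section{Case $\h=\Gtwo$}\label{Sec:G2}
Let $V$ be the $7$-dimensional module, and let $A$ and $\TT$ be as above. We
prove that $A=\C[\h^n]^H$. This gives the first assertion of
Proposition~\ref{Prop:traces} and completes the proof of
Proposition~\ref{Prop:tame}. We may assume that $n\geqslant2$.

\begin{Lemma}\label{Lem:G2}
The algebra $\TT$ is stable under every $H$-equivariant linear map
$\End V\rightarrow\End V$.
\end{Lemma}
\begin{proof}
The module $\End V=\C\oplus S^2_0V\oplus V\oplus\h$ is multiplicity free, and
$\TT$ is stable under transposition and under taking the trace. So it is
enough to consider the orthogonal projection $\pi:\End V\rightarrow\h$, and
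to show that $\pi(Y^d)\in\TT$ for Lie polynomials $Y$. For even $d$ we have
$\pi(Y^d)=0$. Let $d$ be odd, and suppose first that $Y$ is an element of
$\t$:
$$Y=\diag(0,y_1,y_2,y_3,-y_1,-y_2,-y_3),\qquad y_1+y_2+y_3=0.$$
Put $c=\frac14\tr Y^2$, $e=y_1y_2y_3$ and $J=\diag(0,1,1,1,-1,-1,-1)$. Then
$y_i^3=cy_i+e$, so the matrix $N=Y^3-cY$ equals $eJ$, and
$e^2=\frac16\tr N^2$. Since $d$ is odd, $\sum y_i^d=e\,\varphi(c,e^2)$ for a
polynomial $\varphi$. Hence
$$\pi(Y^d)=Y^d-\tfrac13\Bigl(\sum y_i^d\Bigr)J
=Y^d-\tfrac13\varphi\bigl(c,\tfrac16\tr N^2\bigr)N.$$
By equivariance and density, the outer terms are equal for all $Y\in\h$.
\end{proof}

Let $E$ be the sum of $n$ copies of the compact form of $\h$, with the scalar
product $-\tr(xy)$. Let $e_1,\ldots,e_{14}$ be an orthonormal basis of the
compact form. The traces of words are real on $E$, so $A$ is stable under
conjugation. For words $w,w'$ the function $\Delta\tr(w)$ is a sum of terms
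$$\tr\Bigl(\sum_ae_aue_a\cdot u'\Bigr),$$
and the scalar product of the gradients of $\tr(w)$ and $\tr(w')$ is a sum of
terms
$$\sum_a\tr(e_au)\tr(e_au')=-\tr(\pi(u)u'),$$
where $u,u'$ are words. All these terms lie in $A$ by Lemma~\ref{Lem:G2}. By
the Leibniz rule, $\Delta A\subset A$.

Now $A=\C[\h^n]^{\GL(V)}$, and $\psi_n$ is birational for $n\geqslant2$
\cite[Proposition 2.4]{Losev}. So every element of $\C[\h^n]^H$ is a quotient
of two elements of $A$. Lemma~\ref{Lem:Laplace} with $M=A$ gives
$A=\C[\h^n]^H$.

\section{Case $\h=\so_8$ and commutative components}
Let $\so_8\oplus\u$ be a Levi subalgebra of $\EE_6$ with two-dimensional
center $\u$. Its subalgebra $\so_8$ is the long root subalgebra of
$\Ffour\subset\EE_6$.

\begin{Proposition}\label{Prop:so8}
Every $\Aut(\so_8)$-invariant polynomial on $\so_8^n$ is the restriction of
an $\Int(\EE_6)$-invariant polynomial on $\EE_6^n$.
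\end{Proposition}
\begin{proof}
The $27$-dimensional module $V$ is the sum of the three $8$-dimensional
irreducible $\so_8$-modules $V_1,V_2,V_3$ and three lines killed by $\so_8$.
Elements of $\u$ are triples $a=(a_1,a_2,a_3)$ with zero sum, acting by $a_i$
on $V_i$ and by $-2a_i$ on the $i$-th line. Thus $\tr_V(ab)=12\sum a_ib_i$.

For a nonempty word $w$ put $t_i(w)=\tr_{V_i}(w)$ and
$m(w)=\frac13\tr_V(w)$. The group $\Aut(\so_8)$ permutes the $t_i$, and the
stabilizer of $t_1$ is $\Ad\Ort(V_1)$. By (P) and averaging, the invariants
of positive degree are spanned by the sums
\begin{equation}\label{eq:sums}
\sum_{i=1}^3t_i(w_0)t_i(w_1)\ldots t_i(w_s).
\end{equation}

Let $\pi:\End V\rightarrow\EE_6$ be the orthogonal projection. For a word $w$
of length $l$ put $\widetilde w=\frac12(w+(-1)^lw^{\rm rev})$, where
$w^{\rm rev}$ is the reversed word. Then $\pi(\widetilde w)$ is an
equivariant map $\EE_6^n\rightarrow\EE_6$. Evaluate it on $\so_8^n$. The
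operator $\widetilde w$ commutes with $\u$, so
$\pi(\widetilde w)\in\so_8\oplus\u$. Further, $\widetilde w$ is symmetric on
each $V_i$ and vanishes on the three lines. So it is orthogonal to $\so_8$,
and $\tr_V(\widetilde wa)=\sum a_it_i(w)$ for $a\in\u$. Hence
$\pi(\widetilde w)$ is the element of $\u$ with coordinates
$(t_i(w)-m(w))/12$. It follows that on $\so_8^n$
$$12^s\tr_V\bigl(w_0\,\pi(\widetilde w_1)\ldots\pi(\widetilde w_s)\bigr)
=\sum_{i=1}^3t_i(w_0)\prod_{r=1}^s\bigl(t_i(w_r)-m(w_r)\bigr).$$
The left side and the functions $m(w)$ are restrictions of invariants of
$\EE_6^n$. By induction on $s$, so are all the sums (\ref{eq:sums}).
\end{proof}

We also recall the invariants of $W=W(D_k)$. We have
$\C[\t^n]^W=B^+\oplus B^-$, where $B^+=\C[\t^n]^{W(B_k)}$. The space $B^-$ is
spanned by the sums
\begin{equation}\label{eq:Pf}
\sum_{\sigma\in S_k}m_1(z_{\sigma(1)})\ldots m_k(z_{\sigma(k)}).
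\end{equation}
Here $z_l\in\C^n$ is formed by the $l$-th coordinates of the $n$ vectors, and
the $m_r$ are monomials of odd degree.

\begin{Proposition}\label{Prop:wild}
Let $\h_j$ be a wild component, and let $\g_i$ be a component as in condition
{\rm(c)}. If $\h_j$ is commutative of type $E_k$, assume that $n\leqslant2$.
Then the restriction $\C[\g_i^n]^{G_i}\rightarrow\C[\h_j^n]^{H_j}$ is
surjective.
\end{Proposition}
\begin{proof}
By Lemma~\ref{Lem:proj}, we may regard $\h_j$ as a subalgebra of $\g_i$.

Suppose that the types are equal. Then $\t_j$ is a Cartan subalgebra of
$\g_i$ and $W_j=W_{G_i}$. By Lemma~\ref{Lem:comp}, either
$(\h_j,H_j)=(\g_i,G_i)$, or $\h_j$ is the long root subalgebra
$\so_8\subset\Ffour$, or $\h_j=\t_j$. The first case is trivial and the second
follows from Proposition~\ref{Prop:so8}. Let $\h_j=\t_j\neq\g_i$.

In type $E_k$ we apply (J). In type $D_k$ the space $B^+$ is in the image by
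(W). The sum (\ref{eq:Pf}) is, up to a factor, the restriction of the
polarized Pfaffian of the skew parts of $k$ words (cf.\ \cite{Hunziker}). In
type $F_4$, an invariant of $W(F_4)\supset W(B_4)$ extends by (W) to an
$\Ort_8$-invariant on $\so_8^n$. After averaging we get an
$\Aut(\so_8)$-invariant extension. By Proposition~\ref{Prop:so8}, it extends
further to $\EE_6^n$, and in particular to $\Ffour^n$.

Now suppose that the types are $F_4$ and $E_6$. If $\h_j=\so_8$, apply (D)
and Proposition~\ref{Prop:so8}. Let $\h_j=\t_j$. The restrictions to $\t_j$
of the $27$ weights of a minuscule representation of $\EE_6$ form a
$W_j$-stable multiset. Nonzero orbits of $W(F_4)$ have $24$ or at least $96$
elements, so exactly three weights vanish on $\t_j$. They are linearly
dependent, since $\t_j$ has codimension $2$. Three distinct weights have
squared lengths $4/3$ and scalar products $1/3$ or $-2/3$. Their Gram matrix
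is singular only if all three products are $-2/3$, that is, if their sum is
zero. Such triples form one $W(E_6)$-orbit. So we may assume that $\t_j$ is
the Cartan subalgebra of the subalgebra $\so_8$ above. The group $W_j$
preserves the roots of $\so_8$, and by its order it equals
$W_{\Aut(\so_8)}$. We have just seen that the invariants of this group extend
to $\EE_6^n$. Restricting the extension to $\g_i^n$, where $\g_i$ is $\EE_6$
or its Cartan subalgebra, completes the proof.
\end{proof}

\section{The algebra $\C[\t^2]^W$}
For an irreducible Weyl group $W$ let $P(W)\subset\C[\t^2]^W$ be the
subalgebra generated by polarizations. Let $\delta(W)$ be the least degree in
which these two algebras differ. By (W), $\delta=\infty$ in the tame types.
The failure of polarizations in types $D_k$ and $F_4$ was found in
\cite{Wallach,Hunziker}. We need the exact degrees.

\begin{Proposition}\label{Prop:delta}
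We have $\delta(D_k)=k+2$ for $k\geqslant4$, $\delta(F_4)=\delta(E_6)=8$,
$\delta(E_7)=10$ and $\delta(E_8)=12$.
\end{Proposition}
\begin{proof}
In type $D_k$ we have $B^+\subset P(W)$. By (\ref{eq:Pf}), $B^-$ lives in
degrees $k,k+2,\ldots$, and $B^-_k$ is spanned by the $k+1$ polarizations of
the product of the coordinates. So $P(W)=B^+\oplus B^+B^-_k$. It remains to
note that $\dim B^-_{k+2}=4k>3(k+1)\geqslant\dim B^+_2B^-_k$.

Let $W$ be exceptional. Both algebras are $\GL_2$-modules. So they coincide
in degree $d$ iff they coincide in bidegree
$(a,b)=(\lceil d/2\rceil,\lfloor d/2\rfloor)$. Denote the dimensions of
$\C[\t^2]^W$ and $P(W)$ in this bidegree by $u_d$ and $p_d$.

Choose the basic invariants of degree greater than $2$ to be harmonic. Their
polarizations are then killed by the three polarized Laplace operators. The
three scalar products $q_{11},q_{12},q_{22}$ form a regular sequence. So
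these polarizations are linearly independent over $\C[q_{11},q_{12},q_{22}]$.
In the degrees $d$ under consideration no product of two of them occurs, and
hence
$$p_d=\varepsilon_d+\sum_e\binom{(d-e)/2+2}{2}.$$
Here $e$ runs over the degrees of $W$ with $2<e\leqslant d$ and
$e\equiv d\pmod2$. The term $\varepsilon_d$ is $\lfloor d/4\rfloor+1$ for
even $d$ and $0$ for odd $d$.

On the other hand, $u_d=\dim\Hom_W(S^a\t,S^b\t)$ and
$S^a\t=\HH_a\oplus\HH_{a-2}\oplus\ldots$, where $\HH_k$ is the space of
$\Delta$-harmonic polynomials of degree $k$. We have $\HH_0=\C$, $\HH_1=\t$,
and the following decompositions, in which irreducible modules are denoted by
their dimensions.
\begin{center}\footnotesize
\begin{tabular}{|c|c|c|c|c|c|}\hline
&$\HH_2$&$\HH_3$&$\HH_4$&$\HH_5$&$\HH_6$\\\hline
$F_4$&$\mathbf9$&$\mathbf8{+}\mathbf{8'}$&
$\mathbf2{+}\mathbf{2'}{+}9{+}\mathbf{12}$&&\\\hline
$E_6$&$\mathbf{20}$&$20{+}\mathbf{30}$&
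$6{+}\mathbf{15}{+}20{+}\mathbf{64}$&&\\\hline
$E_7$&$\mathbf{27}$&$\mathbf{21}{+}\mathbf{56}$&
$27{+}\mathbf{35}{+}\mathbf{120}$&
$7{+}21{+}56{+}\mathbf{105}{+}\mathbf{189}$&\\\hline
$E_8$&$\mathbf{35}$&$\mathbf{112}$&$\mathbf{84}{+}\mathbf{210}$&
$112{+}\mathbf{560}$&$35{+}84{+}\mathbf{567}{+}\mathbf{700}$\\\hline
\end{tabular}
\end{center}
The bold terms in $\HH_k$ are all the irreducible modules that first occur in
$S^k\t$, that is, the characters $\phi_{m,k}$ of \cite[\S13.2]{Carter}. The
multiplicities of $\C$ and $\t$ are determined by the degrees and exponents
of $W$. The remaining terms have total dimension $9$ for $F_4$; $20$ and $20$
for $E_6$; $27$ and $77$ for $E_7$; $112$ and $119$ for $E_8$. In each case
this number is in only one way a sum of dimensions of the other modules that
have occurred so far. (If $-1\in W$, only modules of the same parity as $k$
are allowed.)

We obtain the following pairs $(u_d,p_d)$. In the omitted odd degrees up to
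the last entry of a row, both numbers are zero.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$d$&2&4&5&6&7&8&10&12\\\hline
$F_4$&1,\,1&2,\,2&0,\,0&3,\,3&0,\,0&8,\,7&&\\\hline
$E_6$&1,\,1&2,\,2&1,\,1&3,\,3&3,\,3&8,\,7&&\\\hline
$E_7$&1,\,1&2,\,2&0,\,0&3,\,3&0,\,0&7,\,7&14,\,13&\\\hline
$E_8$&1,\,1&2,\,2&0,\,0&2,\,2&0,\,0&4,\,4&6,\,6&12,\,11\\\hline
\end{tabular}
\end{center}
This proves the proposition.
\end{proof}

For simple $\h$, the restrictions to $\t^2$ of traces of words lie in $P(W)$.
So (J) and Proposition~\ref{Prop:delta} imply the second assertion of
Proposition~\ref{Prop:traces}.

\begin{Corollary}\label{Cor:delta}
In the setting of Lemma~\ref{Lem:proj}, let $\h_j$ be wild of type $X$, and
let $\g_i$ have type $Y$. Then $\delta(Y)>\delta(X)$, unless $Y=X$ or
$(X,Y)=(F_4,E_6)$.
\end{Corollary}
\begin{proof}
We may assume that $Y$ is wild. By Lemma~\ref{Lem:proj}, the rank of $X$ is
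at most the rank of $Y$, and $|W(X)|$ divides $|W(Y)|$. The latter excludes
$(X,Y)=(D_6,E_6)$. Proposition~\ref{Prop:delta} now settles all cases except
those with $X$ exceptional and $Y=D_m$. In these cases the restrictions to
$\t_j$ of the $2m$ weights of the tautological representation form a
$W_j$-stable set containing a nonzero element. Proper parabolic subgroups of
$W_j$ have index at least $24$. So $m\geqslant12$ and
$\delta(Y)\geqslant14>\delta(X)$.
\end{proof}

\section{Case $\h=\Ffour$}
The invariants of commuting tuples do not rule out the pair
$\Ffour\subset\EE_6$. We shall find an obstruction at a noncommuting triple.

\begin{Proposition}\label{Prop:F4}
Let $W_G$ be a reflection group and $\h\cong\Ffour$. If $\h$ has zero
projection to every component of $\g$ isomorphic to $\Ffour$, then $\psi_3$
is not an isomorphism.
\end{Proposition}

Let $\f\cong\sl_3$ be generated by the root spaces of the long simple roots
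and their negatives. Its centralizer $Z$ in $H$ is isomorphic to $\SL_3$, and
the center of $Z$ lies in the subgroup with Lie algebra $\f$. We have
$$\h=\f\oplus\z\oplus(\C^3\otimes S)\oplus(\C^3\otimes S)^*,$$
where $\z$ is the Lie algebra of $Z$, the space $\C^3$ is the tautological
$\f$-module, and $S$ is the symmetric square of a $3$-dimensional $Z$-module.

\begin{Lemma}\label{Lem:fixed}
For every nontrivial $\h$-module $V$ one has $\dim V^\f\geqslant8$.
\end{Lemma}
\begin{proof}
The center of $Z$ acts trivially on $V^\f$. So it suffices to show that $Z$
acts nontrivially on $V^\f$. Cartan products of $\f$-fixed $Z$-highest
vectors of nonzero weight are again such vectors. Hence we may assume that
$V=V(\pi_i)$ is fundamental; we use Bourbaki's numbering. For $i=3,4$ the
highest vector is $\f$-fixed and has nonzero weight for $Z$. For $i=1$ we
have $V^\f=\z$. Finally, $\Lambda^2\h=\h\oplus V(\pi_2)$, so the two
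$10$-dimensional summands of $\Lambda^2\z$ lie in $V(\pi_2)^\f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:F4}]
Let $A'\subset\C[\h^3]^H$ consist of the restrictions of invariants under the
standard embedding $\h\subset\EE_6$. Proposition~\ref{Prop:so8} for $n=1$
shows that $\psi_1$ is an isomorphism for this embedding. So
$A'\supset\LL_3(H)$. By Proposition~\ref{Prop:tame}, the invariants of the
tame components of $\g$ restrict into $A'$. By (D), so do the invariants of
the components $\EE_k$. The other components to which $\h$ can project
nontrivially are algebras $\so(V)$ of type $D$. Their invariants are sums of
$\Ort(V)$-invariants, which restrict into $A'$ by (P), and of semi-invariants
of $\Ort(V)$ of weight $\det$. We construct a nonzero point derivation of
$\C[\h^3]^H$ that kills $A'$ and all these semi-invariants. It then kills
$\C[\h^3]^G$, which proves the proposition.

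Let $x_1,x_2$ generate $\f$, and put $x=(x_1,x_2,0)$. The orbit $Hx$ is
closed \cite{Richardson}, and the stabilizer of $x$ is $Z$. Let
$M\subset(\C^3)^{\oplus3}$ be a complement to the three-dimensional space
$\{(x_1v,x_2v,0):v\in\C^3\}$. Then $\dim M=6$. The subspace
$M\otimes S\subset\h^3$ meets the tangent space to $Hx$ trivially, so it lies
in a $Z$-stable complement $N$ to this tangent space.

Consider the natural equivariant algebra homomorphism
$$\C[M\otimes S]\rightarrow\bigoplus_{k=0}^6\Lambda^kM^*\otimes\Lambda^kS^*,$$
and let $\lambda$ be its component of degree $6$. We have
$(\Lambda^kS)^Z=0$ for $0<k<6$. Indeed, the center of $Z$ leaves only $k=3$,
and $\Lambda^3S$ is the sum of two irreducible modules of dimension $10$. So
$\lambda$ is a derivation of $\C[M\otimes S]^Z$ at the origin. It is nonzero
on the $6\times6$ determinant, which is $Z$-invariant. Therefore
$$\lambda_x(F)=\lambda\bigl(F(x+\cdot)|_{M\otimes S}\bigr)$$
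is a derivation of $\C[\h^3]^H$ at $x$. By Luna's slice theorem \cite{Luna},
each $Z$-invariant polynomial on $N$ agrees up to any given order with
$F(x+\cdot)$ for some $F\in\C[\h^3]^H$. Hence $\lambda_x\neq0$.

Let $F$ be an invariant on $\EE_6^3$. The centralizer of $\f$ in $\EE_6$ is
$\sl_3\oplus\sl_3$. It acts on $S'=\Hom_\f(\C^3,\EE_6)\supset S$ as on the
outer tensor product of two $3$-dimensional modules. The polynomial
$F(x+\cdot)$ on $M\otimes S'$ is invariant under this centralizer. So
$\lambda_x(F)$ is the restriction of an invariant element of
$\Lambda^6M^*\otimes\Lambda^6S'^*$. But $\Lambda^6S'^*\cong\Lambda^3S'$ has
no nonzero invariants, since by Cauchy's formula it is
$$(S^3\C^3\otimes\Lambda^3\C^3)\oplus(\sl_3\otimes\sl_3)\oplus
(\Lambda^3\C^3\otimes S^3\C^3).$$
Thus $\lambda_x(A')=0$.

Finally, let $F$ be a semi-invariant of weight $\det$ on $\so(V)^3$, where
$\h$ acts nontrivially on $V$. Let $e_1,\ldots,e_k$ be an orthonormal basis
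of $V^\f$, and let $V'$ be its orthogonal complement. The image in
$\so(V)^3$ of an element $y\in M\otimes S$ has no $\f$-invariant part. So it
has the form $y'+\sum_re_r\wedge v_r$, with $y'\in(\Lambda^2V')^3$ and
$v_r\in(V')^3$. The reflection in $e_r$ fixes $x$, $y'$ and the other terms
of this sum, and it changes the signs of $e_r\wedge v_r$ and $F$. So $F(x+y)$
is odd in each $v_r$, and vanishes to order at least $k$ at $y=0$. By
Lemma~\ref{Lem:fixed}, $k\geqslant8$. Hence $\lambda_x(F)=0$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:main}}
\begin{proof}[Proof of assertion {\rm(1)}]
Let $\psi_n$ be an isomorphism, $n\geqslant2$. Setting some of the arguments
equal to zero, we see that $\psi_m$ is an isomorphism for all $m\leqslant n$.
This gives (a). Together with (J), it shows that the restriction
\begin{equation}\label{eq:res}
\C[\t_G^2]^{W_G}\rightarrow\C[\t^2]^{W_H}
\end{equation}
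is surjective.

Invariants that are linear in the second argument are the same as invariant
$1$-forms. Since $W_G$ is a reflection group, its invariant $1$-forms are
combinations of differentials of invariants with invariant coefficients
\cite{Solomon}. By (\ref{eq:res}), the same is true for $W_H$. The group
$W_H$ preserves a real form of $\t$, so Proposition~\ref{Prop:refl} gives (b).

Let $\h_j$ be a wild component of type $X$. By (\ref{eq:res}), the algebra
$\C[\t_j^2]^{W_j}$ is generated by the restrictions of the invariants of
those groups $W_{G_i}$ for which $\h_j$ has a nonzero projection to $\g_i$.
If all of them had $\delta(W_{G_i})>\delta(X)$, then all $W_j$-invariants of
degree $\delta(X)$ would lie in $P(W_j)$, which is false. By
Corollary~\ref{Cor:delta}, one of these components $\g_i$ has type $X$, or
else $X=F_4$ and one of them has type $E_6$.

So (c) can fail only if $\h_j\cong\Ffour$ has a nonzero projection to an
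ideal $\EE_6$ and zero projection to all components $\Ffour$. For $n=2$ this
is excluded by hypothesis. For $n\geqslant3$ the restriction
$\C[\g^3]^G\rightarrow\C[\h_j^3]^{H_j}$ is surjective, so it is excluded by
Proposition~\ref{Prop:F4}.
\end{proof}

\begin{proof}[Proof of assertion {\rm(2)}]
By (b) and Lemma~\ref{Lem:comp},
$\C[\h^n]^H=\C[\h_0^n]\otimes\bigotimes_j\C[\h_j^n]^{H_j}$. The first factor
and the factors of the tame components lie in $\LL_n(H)$ by
Proposition~\ref{Prop:tame}. So they lie in $\C[\h^n]^G$ by (a) and
(\ref{eq:Lie}). Let $\h_j$ be wild, and let $\g_i$ be as in (c). By
Lemma~\ref{Lem:proj}, the projection $\h\rightarrow\g_i$ factors through
$\h_j$. By Proposition~\ref{Prop:wild}, the factor $\C[\h_j^n]^{H_j}$ lies in
$\C[\h^n]^G$ as well.
\end{proof}

Corollary~\ref{Cor:simple} is the theorem combined with the list in
Lemma~\ref{Lem:comp}.

\begin{proof}[Proof of Corollary~\ref{Cor:GL}]
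The algebra $\gl_m$ has no wild components. So, by the theorem, $\psi_n$ is
an isomorphism iff $H$ is tame and $\psi_1$ is an isomorphism. Let $H$ be
tame. Then $\C[\h]^H$ is a polynomial algebra with generators of degrees
$d_1,\ldots,d_r$, while $\C[\h]^G$ is generated by the functions $\tr X^d$,
one in each degree. If the two algebras coincide, then the $d_i$ are distinct
and the $\tr X^{d_i}$ are free generators. Conversely, if the $\tr X^{d_i}$
are algebraically independent, they generate $\C[\h]^H$, as one sees by
comparing Hilbert series.
\end{proof}

\end{document}
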